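\documentclass[12pt]{amsart}
\usepackage[shortlabels]{enumitem}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\newcommand{\bF}{\mathbf{F}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Sh}{\mathrm{Sh}}
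\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wt}{\widetilde}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nm}{N}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{{\tiny\tt arXiv:#1}}}

\title[The Nullstellensatz for GL-algebras]{The Nullstellensatz for GL-algebras in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In characteristic~0, Snowden proved that the equivariant primes of a
$\GL$-algebra are detected by finite dimensional super vector spaces.
We study this Nullstellensatz in characteristic~$p$. We prove a weak
form, in terms of quotients of exponential growth. We show that the
strong form is false for every $p$, even if one allows points in all
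tensor categories of moderate growth, including the higher Verlinde
categories. Our counterexample has points of another kind: arrays that
are defined only on distinct indices. We prove an analog of Draisma's
noetherianity theorem for such arrays, in all degrees and in every
finite tensor category.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \defn{$\GL$-algebra} is a commutative algebra on which the infinite
general linear group acts polynomially. The reduced finitely generated
ones are now well understood in all characteristics
\cite{Dr,BDES,BDS}. But equivariant prime ideals need not be radical,
so the reduced theory misses some of them. In characteristic~0,
Snowden \cite{Sn} found the missing points on super vector spaces, and
deduced that the equivariant spectrum is noetherian. In characteristic
$p$, the expected replacements for super vector spaces are the higher
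Verlinde categories $\Ver_{p^n}$ of \cite{BEO}. This paper shows that
these do not have enough points, proves a weaker Nullstellensatz that
does hold, and establishes noetherianity for a larger class of points.

\subsection{An application}

We begin with two consequences that can be stated without
$\GL$-algebras. Fix an algebraically closed field $K$ of
characteristic $p>0$, and let $\cC$ be a symmetric tensor category
over $K$ (see \S\ref{ss:tensor}). A \defn{$d$-tensor} in $\cC$ is a
morphism $\omega \colon X^{\otimes d} \to \one$. It \defn{satisfies}
an element $\theta \in K[\fS_{dn}]$ if
$\omega^{\otimes n} \circ \theta=0$.

\begin{theorem} \label{thm:basis}
Suppose $\cC$ is finite, and let $\Sigma$ be any subset of
$\bigsqcup_n K[\fS_{dn}]$. There is a finite subset
$\Sigma_0 \subset \Sigma$ such that every $d$-tensor in $\cC$ that
satisfies $\Sigma_0$ satisfies $\Sigma$.
\end{theorem}

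The set $\Sigma_0$ does not depend on the object $X$. One would also
like to know that a formally consistent system of such equations has a
solution. Consider the following equation, for a $1$-tensor $v$ and a
$p$-tensor $a$:
\begin{equation} \label{eq:main}
\sum_{c \in \mathbf{Z}/p} a(x_{1+c}, \ldots, x_{p+c})
= v(x_1) \cdots v(x_p).
\end{equation}
On a vector space, setting all the $x_i$ equal gives $v=0$. In a
general tensor category one cannot repeat a variable, and there is no
formal substitute for this argument. The conclusion nevertheless
persists:

\begin{theorem} \label{thm:nosol}
Every solution of \eqref{eq:main} in a tensor category of moderate
growth has $v=0$. However, no equation $v(x_1) \cdots v(x_n)=0$ is a
formal consequence of \eqref{eq:main}.
\end{theorem}

Here a formal consequence is an equation obtained by multiplying by
copies of $v$ and $a$ in new variables, permuting variables, and
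taking linear combinations.

\subsection{Main results}

Let $\bV=\bigcup_n K^n$ be the standard representation of $\GL$, and
let $A$ be a finitely $\GL$-generated $\GL$-algebra. A proper
$\GL$-ideal $\fp$ is \defn{$\GL$-prime} if $\fa\fb \subset \fp$ implies
$\fa \subset \fp$ or $\fb \subset \fp$, for $\GL$-ideals $\fa$ and
$\fb$. These form the \defn{equivariant spectrum} $\Spec_{\GL}(A)$,
which carries the Zariski topology. We call $A$ \defn{moderate} if its
weight multiplicities grow at most exponentially with the degree, and
we call $\fp$ \defn{moderate} if $A/\fp$ is.

Moderate primes play the role of finite dimensional points. In
characteristic~0, a point of $A$ on $K^{r|s}$ gives a homomorphism
$A \to \Sym(\bV^{\oplus r}) \otimes \bigwedge(\bV^{\oplus s})$, whose
kernel is a moderate prime. Thus \cite[Theorem~A]{Sn} gives a strong
Nullstellensatz: \emph{a finitely generated $\GL$-ideal that lies in
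every moderate prime is nilpotent.} Snowden first treats the ideal
$A_+$ of positive degree elements, and the general case then follows
quickly. The first step survives in characteristic $p$:

\begin{theorem}[Weak Nullstellensatz] \label{thm:weak}
Let $A$ be a finitely $\GL$-generated $\GL$-algebra with $A_0=K$. If
$A_+$ lies in every moderate $\GL$-prime, then $A_+$ is nilpotent.
\end{theorem}

The second step does not. The following is our main result.

\begin{theorem}[Failure of the strong Nullstellensatz] \label{thm:strong}
Let $A$ be the quotient of $\Sym(\bV \oplus \bV^{\otimes p})$ by the
relations \eqref{eq:main}, and let $\fa$ be the ideal generated by
$\bV$.
\begin{enumerate}[(a)]
\item The ideal $\fa$ is not nilpotent.
\item The ideal $\fa$ lies in every moderate $\GL$-prime.
\item Let $\cC$ be a tensor category of moderate growth, and let $F$ be
a $K$-linear symmetric monoidal functor from polynomial
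representations to $\Ind(\cC)$ with $F(\bV) \in \cC$. Then $F(\bV)$
generates a nilpotent ideal of $F(A)$.
\end{enumerate}
\end{theorem}

Thus the spectrum of a finitely presented $\GL$-algebra can have a
non-empty open subset that no category of moderate growth detects. The
proof does not use any classification of such categories. The example
is not isolated: any multilinear element of positive degree, in any
$\GL$-algebra, can be hidden from moderate primes in this way
(Theorem~\ref{thm:hide}).

Part~(a) holds because \eqref{eq:main} can be solved \emph{on distinct
indices}. Put $v(i)=1$, and let $a(i_1,\ldots,i_p)$ be~1 if $i_1$ is
the smallest index and~0 otherwise. (For $p=2$, any tournament will
do.) This solution does not extend to the diagonal. We call such
objects \defn{arrays}. They make sense in any tensor category, they
include ordinary tensors, and each one defines a $\GL$-prime
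(\S\ref{ss:arrays}). Although $\GL$ does not act on them, they obey a
form of Draisma's theorem:

\begin{theorem}[Noetherianity for arrays] \label{thm:noeth}
Let $A$ be a finitely $\GL$-generated $\GL$-algebra and let $\cC$ be a
finite tensor category. The $\GL$-primes of $A$ defined by arrays in
$\cC$ form a noetherian subspace of $\Spec_{\GL}(A)$.
\end{theorem}

\subsection{The noetherianity problem}

Ganapathy showed that the Hilbert basis theorem fails for
$\GL$-algebras in every positive characteristic \cite{Ga}. The natural
remaining question, and the motivation for this paper, is whether all
of $\Spec_{\GL}(A)$ is noetherian. We do not settle it.
Theorem~\ref{thm:strong} shows that the characteristic~0 proof cannot
be carried over by replacing super vector spaces with Verlinde
categories. Theorem~\ref{thm:noeth} gives a positive answer for a class
of primes that is large enough to see our example. We do not know if
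all $\GL$-primes are detected by arrays in the categories
$\Ver_{p^n}$, or if Theorem~\ref{thm:noeth} holds for all $n$
simultaneously.

\subsection{Relation to other work}

Benson, Etingof, and Ostrik \cite{BEO} conjectured that every tensor
category of moderate growth fibers over $\bigcup_n \Ver_{p^n}$; the
finite case was proved recently \cite{CF,OAI}. Coulembier \cite{Co}
studies the related primes of $K[\fS_\infty]$ that arise as
annihilators of objects in such categories.

We use three ideas from earlier work. The induction on width in
\S\ref{s:weak} is Snowden's \cite[\S 3]{Sn}; we add a degeneration that
replaces his use of super vector spaces. That exponential growth forces
a large (anti)symmetrizer to vanish in characteristic $p$ is known in
PI theory \cite{Ke} and for tensor categories \cite[\S 4]{CEO}; we
reprove the version we need in Lemma~\ref{lem:big}. Finally, the
induction in \S\ref{s:arrays} is modeled on Draisma's \cite{Dr}, with
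multilinearity taking the place of the group action.

\subsection{Outline}

Section~\ref{s:bg} contains background. We prove Theorem~\ref{thm:weak}
in \S\ref{s:weak}. In \S\ref{s:norms} we establish the key identity,
from which Theorems~\ref{thm:strong} and~\ref{thm:nosol} are deduced in
\S\ref{s:strong}. Theorems~\ref{thm:noeth} and~\ref{thm:basis} are
proved in \S\ref{s:arrays}.

\subsection{Notation and terminology}

An ideal is \defn{nilpotent} if some power of it vanishes; this is
stronger than asking that its elements be nilpotent. We use the
following notation:
\begin{description}[align=right,labelwidth=2cm,leftmargin=!]
\item[$K$] an algebraically closed field of characteristic $p>0$;
\item[$e_i$] the standard basis of $\bV$;
\item[{$[n]$}] the set $\{1,\ldots,n\}$;
\item[$\fS_n$] the symmetric group;
\item[$\Nm_G$] the norm element $\sum_{g \in G} g$ of a finite group $G$; and
\item[$M\{W\}$] the value of a polynomial functor $M$ on a vector space $W$.
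\end{description}

\section{Background} \label{s:bg}

We follow the conventions of \cite[\S 2]{BDS}. In particular, we
identify polynomial representations with polynomial functors.

\subsection{Polynomial representations}

Let $M$ be a polynomial representation. We write $M_n$ for its degree
$n$ piece and $M_\lambda$ for its weight spaces, where
$\lambda=(\lambda_1,\lambda_2,\ldots)$ has non-negative entries with
finite sum $|\lambda|$. The \defn{width} of $M$ is the supremum of
$\lambda_1$ over its weights. We call $M$ \defn{moderate} if there is a
constant $c$ with $\dim M_\lambda \le c^{1+|\lambda|}$ for all
$\lambda$. This property passes to subquotients.

Put $\Gamma^\mu=\bigotimes_i \Gamma^{\mu_i}(\bV)$, a tensor product of
divided powers. Then $\Hom_{\GL}(\Gamma^\mu,M)=M_\mu$. By the Cauchy
filtration \cite[\S III.1]{ABW}, $\Gamma^\mu$ has a filtration in which
the Weyl module $\Delta(\nu)$ occurs $K_{\nu\mu}$ times, where
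$K_{\nu\mu}$ is the Kostka number. The module $\Delta(\nu)$ is
generated by a vector of weight $\nu$, and
$\dim \Delta(\nu)_\lambda=K_{\nu\lambda}$.

\begin{lemma} \label{lem:width}
Let $A$ be a finitely $\GL$-generated $\GL$-algebra with $A_0=K$. If
$A$ has finite width, then it is moderate.
\end{lemma}

\begin{proof}
Say that $A$ has width at most $w$, where $w \ge 1$, and is generated
by $\ell$ weight vectors of positive degree. A tensor product of
modules $\Gamma^\mu$ is again such a module. Thus $A_n$ is a sum of at
most $(n+1)^\ell$ subrepresentations, each a quotient of some
$\Gamma^\mu$ with $|\mu|=n$. Let $M$ be one of these. It is filtered by
quotients of Weyl modules $\Delta(\nu)$, and such a quotient vanishes
unless $\nu_1 \le w$. Hence
\[
\dim M_\lambda \le \sum_{\nu_1 \le w} K_{\nu\mu}K_{\nu\lambda}
\le \Big(\sum_{\nu_1 \le w} f^\nu\Big)^2 \le w^{2n}.
\]
Here $\nu$ runs over partitions of $n$ and $f^\nu$ counts standard
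tableaux of shape $\nu$. The last bound holds because a standard
tableau is determined by the column of each entry.
\end{proof}

\subsection{$\GL$-primes}

We recall a standard argument; compare \cite[\S 2.3]{Sn}.

\begin{lemma} \label{lem:zorn}
Let $\fa$ be a finitely generated $\GL$-ideal that is not nilpotent.
There is a $\GL$-ideal $\fp$ that is maximal among those containing no
power of $\fa$, and it is $\GL$-prime.
\end{lemma}

\begin{proof}
The powers of $\fa$ are finitely generated, so Zorn's lemma gives
$\fp$. If $\fb,\fb' \not\subset \fp$, then $\fp+\fb$ and $\fp+\fb'$
contain powers of $\fa$. So does $\fp+\fb\fb'$, and thus
$\fb\fb' \not\subset \fp$.
\end{proof}

\subsection{Multilinear parts} \label{ss:ml}

A \defn{twisted commutative algebra} (tca) is a functor $S \mapsto T[S]$
from finite sets and bijections to vector spaces, with a unit in
$T[\emptyset]$ and natural products
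$T[S] \otimes T[S'] \to T[S \sqcup S']$ that are associative and
commutative. We write $T[n]$ for $T[[n]]$. For $f \in T[n]$ and distinct
$i_1,\ldots,i_n$, we write $f(i_1,\ldots,i_n)$ for the corresponding
element of $T[\{i_1,\ldots,i_n\}]$.

For a polynomial representation $M$ and a finite set $S$ of positive
integers, let $M[S]$ be the weight space for the indicator function of
$S$. Permutation matrices make this functorial in bijections, so $M[S]$
makes sense for any finite set. This operation is exact, and
$(M \otimes M')[S]=\bigoplus_{U \subset S} M[U] \otimes M'[S \setminus U]$.
It therefore takes a $\GL$-algebra to a tca, its \defn{multilinear
part}. For example,
\begin{equation} \label{eq:free}
\Sym(P)[S]=\Sym(P_0) \otimes \bigoplus_{\pi} \bigotimes_{B \in \pi} P[B],
\end{equation}
where $\pi$ runs over the partitions of $S$ into non-empty blocks.

An element $h \in A[u]$ corresponds to a map $\bV^{\otimes u} \to A$.
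The representation $\bV^{\otimes un}$ is generated by
$e_1 \otimes \cdots \otimes e_{un}$. Thus the $n$th power of the
$\GL$-ideal generated by $h$ vanishes if and only if the product of $n$
copies of $h$ on disjoint sets vanishes.

\subsection{Tensor categories} \label{ss:tensor}

A \defn{tensor category} is a $K$-linear abelian rigid symmetric
monoidal category $\cC$ in which objects have finite length, $\Hom$
spaces are finite dimensional, and $\End(\one)=K$. Its tensor product
is exact, and the tensor product of two non-zero morphisms is non-zero.
We say that $\cC$ has \defn{moderate growth} if the length of
$X^{\otimes n}$ grows at most exponentially in $n$, for each $X$. We say
that $\cC$ is \defn{finite} if it has a projective object $Q$ such that
every object is a quotient of some $Q^{\oplus m}$. Finite categories
have moderate growth, and each $\Ver_{p^n}$ is finite. Every object of
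$\Ind(\cC)$ is the directed union of its finite length subobjects.

\section{The weak Nullstellensatz} \label{s:weak}

Call a graded algebra \defn{infinite} if it is non-zero in arbitrarily
large degrees. If $A$ is finitely $\GL$-generated with $A_0=K$, then
$A$ is infinite if and only if $A_+$ is not nilpotent. By
Lemma~\ref{lem:zorn}, Theorem~\ref{thm:weak} follows from the next
statement.

\begin{theorem} \label{thm:quot}
Let $A$ be an infinite, finitely $\GL$-generated $\GL$-algebra with
$A_0=K$. Then $A$ has an infinite moderate quotient.
\end{theorem}

\subsection{Undoing a shift}

The shift $\Sh_1(A)$ is the $\GL$-algebra $W \mapsto A\{K \oplus W\}$.
It has a bigrading $(j,e)$, where $j$ is the degree in the summand $K$
and $e$ is the degree in $W$. The \defn{total degree} is $j+e$. For a
bigraded quotient $D$, write $D^j$ for the part with first degree $j$.

\begin{lemma} \label{lem:unshift}
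Let $\phi \colon \Sh_1(A) \to D$ be a surjection of bigraded
$\GL$-algebras. Suppose that $D$ is infinite for the total degree, and
that $\dim (D^j)_\mu \le c^{1+|\mu|}$ for all $j$ and $\mu$, where
$c \ge 1$. Then $A$ has an infinite moderate quotient.
\end{lemma}

\begin{proof}
Let $W$ be finite dimensional. For $\xi \in W^*$, define
$\iota_\xi \colon W \to K \oplus W$ by $\iota_\xi(w)=(\xi(w),w)$. Given
$f \in A\{W\}$, the map $\xi \mapsto \phi(A\{\iota_\xi\}f)$ is
polynomial, and so defines an element $\psi(f)$ of
$D\{W\} \otimes \Sym(W)$. The map $\psi$ is an algebra homomorphism. It
is natural in $W$, since
$\iota_{\xi} \circ g=(\id \oplus g) \circ \iota_{\xi \circ g}$ for a
linear map $g$. Moreover,
$\iota_{t\xi}=(t \oplus \id) \circ \iota_\xi$, so the $D^j$ component of
$\psi(f)$ has degree $j$ in $\xi$. We thus have a map of $\GL$-algebras
\[
\psi \colon A \to \bigoplus_{j \ge 0} D^j \otimes \Sym^j(\bV).
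\]
The $\lambda$ weight space of the target is the sum of the spaces
$(D^{|\lambda|-|\mu|})_\mu$ over all $\mu$ with
$0 \le \mu_i \le \lambda_i$. There are at most $2^{|\lambda|}$ such
$\mu$. Hence $\psi(A)$ is moderate.

Suppose that $\psi(A_n)=0$. Take $W=K \oplus W'$, and let
$\xi \colon W \to K$ and $\pi \colon W \to W'$ be the projections. Then
$(\id \oplus \pi) \circ \iota_\xi=\id_W$. For
$f \in A_n\{K \oplus W'\}$ we therefore have
\[
\phi(f)=D\{\pi\}\big(\phi(A\{\iota_\xi\}f)\big)=0
\]
in $D\{W'\}$. So $D$ vanishes in total degree $n$. As $D$ is infinite,
so is $\psi(A)$.
\end{proof}

\subsection{Proof of the theorem}

Suppose $A$ is generated by a finite length representation $P$ in
degrees $1,\ldots,d$. We use induction on $d$. By
Lemma~\ref{lem:width}, we may assume that $A$ has infinite width.

The algebra $\Sh_1(A)$ is generated by the bigraded pieces $P^{j,e}$ of
$\Sh_1(P)$, where $1 \le j+e \le d$. Call $(j,e)$ \defn{active} if no
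power of the subspace $P^{j,e}$ vanishes in $\Sh_1(A)$. Some active pair
has $j \ge 1$. Otherwise the first degree would be bounded on
$\Sh_1(A)$, and $A$ would have finite width. Let $\rho \in (0,1]$ be the
largest value of $j/(j+e)$ on an active pair.

The inactive pieces generate a nilpotent ideal $\fn$. The function
$\rho(j+e)-j$ defines a non-negative grading on $\Sh_1(A)/\fn$. Let $C$
be its degree~0 part. This is a subalgebra of $\Sh_1(A)/\fn$, and also a
quotient of it. It is generated by the active pieces with
$j/(j+e)=\rho$, all of which have $e \le d-1$. No power of an active
piece lies in the nilpotent ideal $\fn$, so $C$ is infinite.

\textit{Case 1: $\rho=1$.} This always happens if $d=1$. Here $e=0$ on
$C$, so $C$ is an ordinary finitely generated graded $K$-algebra with
degree~0 part $K$. Since it is infinite, it has a $K$-point $z$ other
than the origin. Let $D$ be the image of the graded homomorphism
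$C \to K[t]$ given by $f \mapsto z(f)t^{\deg f}$.

\textit{Case 2: $\rho<1$.} Here $j=\rho e/(1-\rho)$ on $C$. Thus $C$ is
an infinite $\GL$-algebra with $C_0=K$, finitely generated in degrees
$\le d-1$. By induction it has an infinite moderate quotient $D$. This
quotient is bigraded, since $e$ determines $j$.

In both cases Lemma~\ref{lem:unshift} applies to $D$. This proves
Theorem~\ref{thm:quot}. \qed

\section{Norms} \label{s:norms}

Equation \eqref{eq:main} says that a product of $p$ copies of $v$ is a
norm for a cyclic group. We show that it makes longer products into
norms for arbitrarily large symmetric groups, and that non-zero norms
of this kind require a large module.

\subsection{The key identity}

Let $T$ be a tca with elements $v \in T[1]$ and $a \in T[p]$ satisfying
\begin{equation} \label{eq:tca}
\sum_{c \in \mathbf{Z}/p} a(1+c,\ldots,p+c)=v(1) \cdots v(p),
\end{equation}
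where indices are read modulo $p$. For a finite set $\Omega$, put
$v_\Omega=\prod_{i \in \Omega} v(i)$. This is invariant under all
permutations of $\Omega$.

\begin{proposition} \label{prop:norm}
Let $w$ be a power of $p$, and let $\fS_w$ act on
$\Omega=[w] \times [2]$ through the first factor. Then
$v_\Omega=\Nm_{\fS_w}(f)$ for some $f \in T[\Omega]$.
\end{proposition}

What matters is that two copies of $[w]$ suffice for every $w$.

\begin{proof}
Write $w=p^n$ and identify $[w]$ with $\bF_p^n$. Let $G_n$ be the group
of permutations
\[
(x_1,\ldots,x_n) \mapsto
\big(x_1+\gamma_1,\ x_2+\gamma_2(x_1),\ \ldots,\
x_n+\gamma_n(x_1,\ldots,x_{n-1})\big),
\]
where the $\gamma_i \colon \bF_p^{i-1} \to \bF_p$ are arbitrary
functions. It has order $p^{1+p+\cdots+p^{n-1}}$, so it is a Sylow
$p$-subgroup of $\fS_w$. If $v_\Omega=\Nm_{G_n}(f)$, then
$\Nm_{\fS_w}(f)=[\fS_w:G_n]\,v_\Omega$, and the index is non-zero in
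$K$. It thus suffices to show that $v_\Omega$ is a $G_n$-norm. We use
induction on $n$, the case $n=0$ being trivial.

We have $G_n=Z \rtimes H$, where $Z$ is defined by
$\gamma_1=\cdots=\gamma_{n-1}=0$ and $H \cong G_{n-1}$ is defined by
$\gamma_n=0$. Let $\Omega_1$ and $\Omega_2$ be the two copies of
$\bF_p^n$ in $\Omega$. On the first copy, put
\[
y=\prod_{x \in \bF_p^{n-1}} a\big((x,0),(x,1),\ldots,(x,p-1)\big)
\in T[\Omega_1].
\]
The group $H$ permutes the factors, and so fixes $y$. The group $Z$
rotates the arguments of each factor independently. Hence
\eqref{eq:tca} gives $\Nm_Z(y)=v_{\Omega_1}$.

As an $H$-set, $\Omega_2$ consists of $p \ge 2$ copies of
$\bF_p^{n-1}$. Apply the inductive hypothesis to two of these, and
multiply by $v(i)$ for all remaining $i \in \Omega_2$. This gives
$z \in T[\Omega_2]$ with $\Nm_H(z)=v_{\Omega_2}$. Therefore
\[
\Nm_{G_n}(yz)=\Nm_Z\big(y \cdot \Nm_H(z)\big)
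=\Nm_Z(y \cdot v_{\Omega_2})
=\Nm_Z(y) \cdot v_{\Omega_2}=v_\Omega. \qedhere
\]
\end{proof}

\subsection{Modules with non-zero norm}

We use the following theorem of James \cite[Theorem~24.4]{Ja}. Let
$\ell(m)$ be the least $\ell \ge 0$ with $m<p^\ell$. The Specht module
$S^\lambda$ has a trivial submodule if and only if
$\lambda_i \equiv -1$ modulo $p^{\ell(\lambda_{i+1})}$ for all $i$.

\begin{lemma} \label{lem:big}
Let $q>1$ be a power of $p$, and put $w=q^2$ and $r=q-1$. If
$\Nm_{\fS_w}$ is non-zero on a $K[\fS_w]$-module $M$, then
$\dim M \ge (r/6)^{r^2}$. For any constant $c$, this bound exceeds $c^w$
once $q$ is large.
\end{lemma}

\begin{proof}
Put $G=\fS_{r^2} \subset \fS_w$. Since $\Nm_{\fS_w}$ is a left multiple
of $\Nm_G$, there is an $m \in M$ with $\Nm_G(m) \ne 0$. The projective
cover $P$ of the trivial module is a summand of $K[G]$. Its socle is the
trivial module, and is therefore spanned by $\Nm_G$. The map
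$K[G] \to M$ sending $1$ to $m$ is non-zero on this socle, so it is
injective on $P$.

Now $\dim P=\dim \Hom_G(P,K[G])$ is the multiplicity of the trivial
module in $K[G]$, which is $\sum_\nu f^\nu\,[S^\nu:K]$. By James's
theorem, the $r \times r$ square $\lambda$ contributes to this sum. Its
hook lengths are less than $2r$, and so
\[
\dim M \ge f^\lambda \ge \frac{(r^2)!}{(2r)^{r^2}}
\ge \frac{(r^2/3)^{r^2}}{(2r)^{r^2}}=(r/6)^{r^2}.
\]
The final assertion holds because $w \le 4r^2$.
\end{proof}

\section{The strong Nullstellensatz} \label{s:strong}

\subsection{Hiding an element}

Let $A$ be any $\GL$-algebra and let $h \in A[u]$, with $u \ge 1$.
Regard $h$ as a map $\bV^{\otimes u} \to A$. Write $a(x_1,\ldots,x_p)$,
with $x_i \in \bV^{\otimes u}$, for the generators of
$\Sym((\bV^{\otimes u})^{\otimes p})$. Let $A^\sharp$ be the quotient of
$A \otimes \Sym((\bV^{\otimes u})^{\otimes p})$ by the ideal $I$
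generated by the elements
\begin{equation} \label{eq:rel}
\sum_{c \in \mathbf{Z}/p} a(x_{1+c},\ldots,x_{p+c})-h(x_1) \cdots h(x_p).
\end{equation}
This is a finitely presented $\GL$-algebra over $A$.

\begin{theorem} \label{thm:hide}
With this notation, the following hold.
\begin{enumerate}[(a)]
\item The map $A[n] \to A^\sharp[n]$ is injective for all $n$. In
particular, if $h$ generates a non-nilpotent $\GL$-ideal in $A$, then it
does so in $A^\sharp$.
\item In every moderate quotient of $A^\sharp$, the element $h$
generates a nilpotent $\GL$-ideal.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We define a non-equivariant $A$-algebra homomorphism
\[
\epsilon \colon A \otimes \Sym((\bV^{\otimes u})^{\otimes p}) \to A.
\]
Let $x_1,\ldots,x_p$ be tensor products of standard basis vectors.
Suppose that their $up$ indices are distinct, and that the smallest
occurs in $x_1$. We then send $a(x_1,\ldots,x_p)$ to
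$h(x_1) \cdots h(x_p)$. In all other cases we send it to~0. When the
indices are distinct, exactly one rotation of $(x_1,\ldots,x_p)$ has the
smallest index in its first entry, so $\epsilon$ kills \eqref{eq:rel}.

The elements \eqref{eq:rel} with basis tensors $x_i$ are weight vectors
that generate $I$. Since weights have non-negative entries, $I[n]$ is
spanned by multiples of those with distinct indices. Thus
$\epsilon(I[n])=0$. As $\epsilon$ is the identity on $A$, we get
$A[n] \cap I=0$. The second statement follows from the last paragraph of
\S\ref{ss:ml}.

(b) Let $B$ be a moderate quotient. Then $T[S]=B[S \times [u]]$ is a
tca. The element $h$ gives $v \in T[1]$, and the new generator gives
$a \in T[p]$; these satisfy \eqref{eq:tca}. The dimension of
$T[[w] \times [2]]$ grows at most exponentially in $w$. By
Lemma~\ref{lem:big}, $\Nm_{\fS_w}$ vanishes on this space for $w=q^2$
with $q$ large. By Proposition~\ref{prop:norm}, the product of $2w$
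disjoint copies of $h$ vanishes in $B$.
\end{proof}

\subsection{Points in tensor categories}

\begin{proposition} \label{prop:cat}
Let $X$ be an object in a tensor category $\cC$ of moderate growth.
There is an $n$ with the following property. If $R$ is a commutative
algebra in $\Ind(\cC)$, and $v \colon X \to R$ and
$a \colon X^{\otimes p} \to R$ satisfy \eqref{eq:main}, then the product
$v^n \colon X^{\otimes n} \to R$ is zero.
\end{proposition}

\begin{proof}
Let $\fS_w$ permute the $w$ factors of $Y=(X \otimes X)^{\otimes w}$,
and let $M$ be the image of $K[\fS_w]$ in $\End(Y)$. The dimension of
$M$ is at most the square of the length of $Y$, so it grows at most
exponentially in $w$. By Lemma~\ref{lem:big}, $\Nm_{\fS_w}$ acts by zero
on $M$, and hence on $Y$, for $w=q^2$ with $q$ large. It then acts by
zero on $\Hom(Y,R)$. Applying Proposition~\ref{prop:norm} to the tca
$T[S]=\Hom(X^{\otimes S},R)$ gives $v^{2w}=0$.
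\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
The algebra in the theorem is $\Sym(\bV)^\sharp$ for $h=e_1$. So (a) and
(b) follow from Theorem~\ref{thm:hide}. For (c), apply
Proposition~\ref{prop:cat} with $X=F(\bV)$ and $R=F(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nosol}]
Proposition~\ref{prop:cat} with $R=\one$ gives $v^{\otimes n}=0$, and so
$v=0$. A formal consequence of \eqref{eq:main} holds in the multilinear
part of $\Sym(\bV)^\sharp$. There $v(1) \cdots v(n) \ne 0$, by
Theorem~\ref{thm:hide}(a).
\end{proof}

\begin{corollary}
The equivariant spectrum of $\Sym(\bV \oplus \bV^{\otimes p})$ has a
locally closed point that is not moderate.
\end{corollary}

\begin{proof}
Take $A$ and $\fa$ as in Theorem~\ref{thm:strong}, and $\fp$ as in
Lemma~\ref{lem:zorn}. Then $\fp$ does not contain $\fa$, so it is not
moderate. Every strictly larger $\GL$-prime contains $\fa$, so $\fp$ is
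open in its closure.
\end{proof}

In characteristic~0, the strong Nullstellensatz shows that there is no
such point.

\section{Arrays} \label{s:arrays}

\subsection{Definitions} \label{ss:arrays}

Let $\cC$ be a tensor category. Given objects $X_i$ and a finite set $S$
of indices, put $X_S=\bigotimes_{i \in S} X_i$.

\begin{definition}
An \defn{array} $x$ of a $\GL$-algebra $A$ in $\cC$ consists of an
infinite set $I$, objects $X_i \in \cC$ for $i \in I$, and linear maps
$x_S \colon A[S] \to \Hom(X_S,\one)$ for finite $S \subset I$, such that
$x_\emptyset(1)=\id$ and
$x_{S \sqcup S'}(fg)=x_S(f) \otimes x_{S'}(g)$. An element $f \in A[S]$
is an \defn{identity} of $x$ if there is a finite set $Z \subset I$ such
that $x_{\alpha(S)}(\alpha f)=0$ for all injections
$\alpha \colon S \to I \setminus Z$.
\end{definition}

No compatibility with permutations of $I$ is required. The identities
form a proper ideal in the multilinear part of $A$. If neither $f$ nor
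$g$ is an identity, then neither is $fg$: outside any finite set, we can
find an injection on which $f$ is non-zero, and then a disjoint one on
which $g$ is non-zero. Let $\fp_x$ be the largest $\GL$-ideal whose
multilinear elements are all identities of $x$. The preceding
observation shows that $\fp_x$ is $\GL$-prime.

\begin{example} \label{ex:const}
A $d$-tensor $\omega$ on $X$ gives an array of $\Sym(\bV^{\otimes d})$
with $X_i=X$ for all $i$. An element $\theta \in K[\fS_{dn}]$ determines
a multilinear element of degree $dn$, which is an identity of this array
if and only if $\omega$ satisfies $\theta$.
\end{example}

\begin{example}
The solution of \eqref{eq:main} given in the introduction is an array
$x$, in the category of vector spaces, of the algebra in
Theorem~\ref{thm:strong}. The prime $\fp_x$ does not contain $\fa$.
\end{example}

A sequence of arrays $x_1,x_2,\ldots$ is \defn{bad} if there are
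multilinear elements $f_1,f_2,\ldots$ such that $f_i$ is not an identity
of $x_i$, but is an identity of $x_j$ for all $j>i$. A subsequence of a
bad sequence is bad. We will show that there are no bad sequences when
$\cC$ is finite.

\subsection{The key result}

From now on $\cC$ is finite, with projective generator $Q$. For the
induction, we must allow generators with coefficients in $\cC$.

A \defn{format} is a pair $(k,E)$. Here $k$ is a finitely generated
commutative $K$-algebra, and $E$ is a functor from finite sets and
bijections to $\cC$ that vanishes on $\emptyset$ and on all large sets.
Following \eqref{eq:free}, we attach to it the tca
\[
\cA[S]=k \otimes \bigoplus_\pi \bigotimes_{B \in \pi} E[B]
\]
in $\Ind(\cC)$. An \defn{array} of this format consists of a $K$-point of
$k$, an infinite set $I$, objects $X_i \in \cC$ for $i \in I$, and
arbitrary morphisms $E[S] \otimes X_S \to \one$ for finite
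$S \subset I$. These extend multiplicatively to morphisms
$\cA[S] \otimes X_S \to \one$.

An \defn{equation} is a finite length subobject $f$ of some $\cA[S]$. It
\defn{vanishes} on an injection $\alpha \colon S \to I$ if the resulting
morphism $f \otimes X_{\alpha(S)} \to \one$ is zero. We define identities
and bad sequences as before, with equations in place of elements.

\begin{proposition} \label{prop:bad}
No format has a bad sequence of arrays.
\end{proposition}

If $E=0$, then equations are finite dimensional subspaces of $k$, and
the proposition is the Hilbert basis theorem. Otherwise, let $d \ge 1$
be maximal with $E[d] \ne 0$. We use lexicographic induction on $d$ and
the length of $E[d]$, with $k$ arbitrary. Choose a maximal proper
$\fS_d$-stable subobject $E'[d]$ of $E[d]$, and let $E'$ agree with $E$
on sets of other sizes. Let $\cA' \subset \cA$ be the tca attached to
$(k,E')$, and put $R=E/E'$.

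Suppose $S=U \sqcup B$ with $|B|=d$. Projecting onto the partitions that
have $B$ as a block, and then dividing by $E'[B]$, gives a map
\[
\partial_B \colon \cA[S] \to R[B] \otimes \cA[U].
\]
The \defn{derivative} of an equation $f \subset \cA[S]$ at $B$ is the
image $h$ of the adjoint map $R[B]^* \otimes f \to \cA[U]$. By exactness
of the tensor product, $h$ is the smallest subobject with
$\partial_B(f) \subset R[B] \otimes h$.

The proposition follows from the next two lemmas, in both of which we
assume the inductive hypothesis.

\begin{lemma} \label{lem:deriv}
Any bad sequence has a subsequence for which there are an equation $f$
and a derivative $h$ of $f$, such that $f$ is an identity of every term
and $h$ is an identity of no term.
\end{lemma}

\begin{proof}
Let $(x_j)$ be bad, as witnessed by $(f_j)$. Let $J[S]$ be the sum of the
equations in $\cA[S]$ that are identities of all but finitely many
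$x_j$. Then $J$ is an ideal, and any equation contained in $J$ is an
identity of all but finitely many $x_j$. Put $J'=J \cap \cA'$.

We filter $\cA$ by degree in $R$. Let $F_r[S]$ be the sum of the
subobjects of $\cA[S]$ obtained from a partition $\pi$ by replacing
$E[B]$ with $E'[B]$ for all but at most $r$ blocks. Thus $F_0=\cA'$; put
$F_{-1}=0$. Since the tensor product is exact,
\begin{equation} \label{eq:gr}
(F_r/F_{r-1})[S]=\bigoplus_{\{B_1,\ldots,B_r\}}
R[B_1] \otimes \cdots \otimes R[B_r] \otimes
\cA'[S \setminus (B_1 \cup \cdots \cup B_r)],
\end{equation}
where the $B_i$ are disjoint $d$-element subsets of $S$. Let $G_r$ be the
subobject obtained by replacing $\cA'$ with $J'$ in every summand. It is
contained in the image of $F_r \cap J'\cA$.

\textit{Case 1: $J \cap F_r$ maps into $G_r$ for all $r$.} Since
$J'\cA \subset J$, the modular law gives
\[
J \cap F_r \subset J \cap (J'\cA+F_{r-1})=J'\cA+(J \cap F_{r-1}).
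\]
Hence $J=J'\cA$. Each $f_i$ lies in $J$, and so in the ideal generated by
finitely many equations in $J'$. One of these, say $g_i$, is not an
identity of $x_i$. But $g_i$ is an identity of all but finitely many
$x_j$. A sufficiently sparse subsequence is therefore bad for the format
$(k,E')$. This contradicts the inductive hypothesis.

\textit{Case 2: otherwise.} Take $r$ minimal such that some equation
$f \subset (J \cap F_r)[S]$ does not map into $G_r$. Then $r \ge 1$.
Choose a summand $\{B_1,\ldots,B_r\}$ of \eqref{eq:gr} in which this
fails, and let $h$ be the derivative of $f$ at $B_1$. The map
$\partial_{B_1}$ sends $F_r$ into $R[B_1] \otimes F_{r-1}$, so
$h \subset F_{r-1}$. The projection of $F_r$ to the chosen summand is
$\partial_{B_1}$ followed by the projection of $F_{r-1}$ to the summand
$\{B_2,\ldots,B_r\}$. It follows that $h$ does not map into $G_{r-1}$. By
minimality of $r$, we have $h \not\subset J$.

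Thus there are infinitely many $j$ for which $h$ is not an identity of
$x_j$, and $f$ is an identity of all but finitely many of these. This
gives the subsequence.
\end{proof}

\begin{lemma} \label{lem:elim}
No bad sequence admits $f$ and $h$ as in Lemma~\ref{lem:deriv}.
\end{lemma}

\begin{proof}
Suppose $(x_j)$ is such a sequence, with badness witnessed by $(f_j)$.
Say $f \subset \cA[U \sqcup B]$ and $h \subset \cA[U]$ is its derivative
at $B$. We shift by $U$, and then use $f$ to eliminate $R$.

\textit{Step 1: the shifted format.} Put
\[
H=\bigoplus_{\emptyset \ne T \subset U} \Hom(E[T] \otimes Q^{\otimes T},\one),
\qquad
\wt{k}=k \otimes \Sym(H^*),
\]
and for $S \ne \emptyset$ put
\[
\wt{E}[S]=\bigoplus_{T \subset U} E[T \sqcup S] \otimes Q^{\otimes T}.
\]
Then $\wt{E}$ vanishes on sets of size $>d$, and $\wt{E}[d]=E[d]$. Define
$\wt{E}'$ by replacing this term with $E'[d]$. Let
$\wt{\cA}' \subset \wt{\cA}$ be the two resulting tcas. The inductive
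hypothesis applies to $(\wt{k},\wt{E}')$. The summands with
$T=\emptyset$ give an inclusion $\cA \subset \wt{\cA}$. There is also a
map
\[
\sigma \colon \cA[U \sqcup B] \otimes Q^{\otimes U} \to \wt{\cA}[B].
\]
It sends a block meeting $B$ to the corresponding summand of $\wt{E}$.
It sends a block $T \subset U$ into $\wt{k}$, by the tautological
morphism $E[T] \otimes Q^{\otimes T} \to H^* \otimes \one$. Let $L$ be
the sum of the translates of $\sigma(f \otimes Q^{\otimes U})$ under
permutations of $B$, and let $\fb \subset \wt{\cA}$ be the ideal
generated by $L$.

\textit{Step 2: the shifted arrays.} Fix $x=x_j$, with index set $I$. Let
$Z \subset I$ be a finite set such that $f$ vanishes on all injections
avoiding $Z$. Since $h$ is not an identity, it is non-zero on some
injection $\alpha \colon U \to I \setminus Z$. Each $X_{\alpha(u)}$ is a
quotient of a sum of copies of $Q$. We can thus choose morphisms
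$Q \to X_{\alpha(u)}$, for $u \in U$, such that the composite
\begin{equation} \label{eq:pool}
h \otimes Q^{\otimes U} \to h \otimes X_{\alpha(U)} \to \one
\end{equation}
is non-zero. Composing the structure maps of $x$ with these morphisms
gives a $K$-point $c_j$ of $\wt{k}$, and an array $\wt{x}_j$ of format
$(\wt{k},\wt{E})$ on the index set $I \setminus (Z \cup \alpha(U))$.

Only finitely many indices were removed, so $x_j$ and $\wt{x}_j$ have the
same identities in $\cA$. By the choice of $Z$, the equation $L$ vanishes
on every injection into the new index set. Hence so does every equation
in $\fb$.

\textit{Step 3: elimination.} We have
$\wt{\cA}[B]/\wt{\cA}'[B]=\wt{k} \otimes R[B]$. Evaluating at $c_j$ gives
a map $L \to R[B]$. Blocks have size at most $d$, so a partition of
$U \sqcup B$ contributes to this map only if $B$ is one of its blocks.
The induced map $f \otimes Q^{\otimes U} \to R[B]$ is therefore
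$\partial_B$ followed by \eqref{eq:pool}. It is non-zero, since its
adjoint is the composite of the surjection
$R[B]^* \otimes f \otimes Q^{\otimes U} \to h \otimes Q^{\otimes U}$ with
\eqref{eq:pool}. The image of $L \to R[B]$ is stable under permutations
of $B$, so this map is surjective by the choice of $E'[d]$.

Let $M$ be the cokernel of $\wt{k} \otimes L \to \wt{k} \otimes R[B]$.
The functor $\Hom(Q,-)$ on $\Ind(\cC)$ is exact and faithful, and
commutes with direct sums. Thus $\Hom(Q,M)$ is a finitely generated
$\wt{k}$-module whose fiber at $c_j$ is zero. By Nakayama's lemma, some
$t_j \in \wt{k}$ with $c_j(t_j) \ne 0$ kills it, and hence kills $M$. So
the subalgebra $\wt{\cA}'+\fb$ contains $t_j\wt{E}$. It follows that
\[
t_j^{n_j}f_j \subset \wt{\cA}'+\fb
\]
for some $n_j$. Choose an equation $g_j \subset \wt{\cA}'$ with the same
image as $t_j^{n_j}f_j$ in $\wt{\cA}/\fb$.

The ideal $\fb$ vanishes on all of our arrays. So $g_i$ is an identity of
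$\wt{x}_j$ if and only if $t_i^{n_i}f_i$ is. This holds for $j>i$. It
fails for $j=i$, because $c_i(t_i) \ne 0$. The $\wt{x}_j$ thus restrict to
a bad sequence of format $(\wt{k},\wt{E}')$, a contradiction.
\end{proof}

\subsection{Proof of the main theorems on arrays}

Let $A$ be a quotient of $\Sym(P)$, where $P$ has finite length. Put
$k=\Sym(P_0)$ and $E[S]=P[S] \otimes \one$ for $S \ne \emptyset$. By
\eqref{eq:free}, a bad sequence of arrays of $A$ gives a bad sequence of
format $(k,E)$. By Proposition~\ref{prop:bad}, there is none.

\begin{proof}[Proof of Theorem~\ref{thm:noeth}]
Suppose $Y_1 \supsetneq Y_2 \supsetneq \cdots$ are closed subsets of the
space of primes $\fp_x$. Choose $x_i$ with
$\fp_{x_i} \in Y_i \setminus Y_{i+1}$. A $\GL$-ideal defining $Y_{i+1}$ is
not contained in $\fp_{x_i}$, so it has a multilinear element $f_i$ that
is not an identity of $x_i$. This element is an identity of $x_j$ for all
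$j>i$. The sequence $(x_i)$ is thus bad, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
Suppose no finite subset of $\Sigma$ suffices. We can then choose
$\theta_i \in \Sigma$ and tensors $\omega_i$ inductively, such that
$\omega_i$ satisfies $\theta_1,\ldots,\theta_{i-1}$ but not $\theta_i$. By
Example~\ref{ex:const}, these give a bad sequence of arrays of
$\Sym(\bV^{\otimes d})$, a contradiction.
\end{proof}

\end{document}
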